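# The anisotropic inradius bounds by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buttazzo, Guarino Lo Bianco and Marini proved sharp two-sided bounds for the torsional rigidity and the principal frequency of a convex set in terms of its inradius, for an arbitrary norm. We give a short, self-contained proof, including the equality cases. Each of the two difficult inequalities is obtained by integrating one pointwise identity. No smoothness of the norm or of the domain is assumed.

## 1. Introduction

Let $N\ge2$ and let $K\subset\mathbb R^N$ be an origin-symmetric convex body. Its support function $h(p)=\max_{z\in K}p\cdot z$ is thus an arbitrary norm. For a nonempty bounded open convex set $\Omega\subset\mathbb R^N$, put
$$
\lambda=\inf_u\frac{\int_\Omega h(\nabla u)^2}{\int_\Omega u^2},\qquad
T=\sup_u\frac{\big(\int_\Omega u\big)^2}{\int_\Omega h(\nabla u)^2},
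$$
where $u\in W^{1,2}_0(\Omega)\setminus\{0\}$. The inradius $R$ is the largest $t$ such that $\overline\Omega$ contains a translate of $tK$. Let $\lambda_1(B)$ be the first Dirichlet eigenvalue of the Laplacian on the Euclidean unit ball $B$.

**Theorem.** *For all such $K$ and $\Omega$,*
$$
\frac{T}{|\Omega|}\le\frac{R^2}{3},\qquad \lambda\ge\frac{\pi^2}{4R^2},\tag{A}
$$
$$
\frac{T}{|\Omega|}\ge\frac{R^2}{N(N+2)},\qquad \lambda\le\frac{\lambda_1(B)}{R^2}.\tag{B}
$$
*Moreover:*

1. *Each inequality in* (B) *is an equality if and only if $\overline\Omega$ is a translate of $RK$.*
2. *The torsion inequality in* (A) *is strict.*
3. *Both inequalities in* (A) *are asymptotically equalities for thin boxes. The eigenvalue inequality in* (A) *extends to unbounded convex sets, with equality for slabs.*

This contains the main results of [1]. There, the inequalities are stated for all norms and the supplementary assertions for $K$ of class $C^2_+$, without the "only if" part of (1) for $\lambda$.

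### Previous proofs

In the Euclidean case, the planar torsion bounds are due to Makai [9] and Pólya–Szegő [10]. The lower bound for $\lambda$ is due to Hersch [7] and Protter [12]. The difficult part of the theorem is (A), for which I know of three methods.

* **Polyhedral decomposition.** This is the method of [1]. For $T$, it uses polytope approximation, piecewise barriers, elliptic regularity and a shear of each cell. For $\lambda$, it constructs a circumscribed polyhedron with the same inradius. Nonsmooth norms are then reached by $\Gamma$-convergence. Prinari and Zagati [11] give a Euclidean proof by polytope approximation and decomposition that needs no barriers.
* **Gradient estimates.** Wang–Xia [13] and Della Pietra–di Blasio–Gavitone [4] treat $\lambda$, and Della Pietra–Gavitone–Guarino Lo Bianco [5] treat $T$. These proofs need a smooth, uniformly convex norm, regularity theory and maximum principles.
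* **Superharmonicity of the distance.** Kajikiya [8] proved the Euclidean bound for $\lambda$ this way. Brasco and Mazzoleni [2] extended his argument to $T$, which gives the simplest proof of (A) that I know. It is Euclidean. For $T$, it constructs a supersolution and then applies Picone's inequality, Hölder's inequality, the coarea formula, the monotonicity of perimeter for convex sets and a Chebyshev-type integral inequality.

Several of these papers also treat other exponents, which we do not consider.

### What is new

The main new step is identity (4) below. It gives the upper bound for $T$ by testing superharmonicity against one explicit function, and so replaces the whole chain of steps in [2], already in the Euclidean case.

The second point is that superharmonicity can be stated and proved in a few lines for every norm at once (Section 2). The proof of (A) therefore uses no polytopes, no extremal functions, no elliptic theory and no $\Gamma$-convergence. Finally, one explicit perturbation settles the equality cases of both inequalities in (B), for every norm.

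The following ideas are borrowed. Identity (3) is the classical Picone identity, and its use here is Kajikiya's argument as presented in [2]. The test function for (B) is that of Pólya and Szegő, also used in [1, 2]. For smooth norms, superharmonicity of the anisotropic distance is a known tool [3]. The field $X$ below is what the theory of crystalline curvature calls a Cahn–Hoffman field [6].

### Normalization

The theorem is invariant under translations and dilations of $\Omega$. Except in Section 5.3, we assume
$$R=1,\qquad K\subset\overline\Omega .$$
Replacing $u$ by $cu$ and maximizing over $c\in\mathbb R$ shows that
$$
T=\sup_u\int_\Omega\big(2u-h(\nabla u)^2\big).\tag{1}
$$
Lipschitz functions vanishing on $\partial\Omega$ are admissible here and in the definition of $\lambda$. By density, it also suffices to use $u\in C_c^\infty(\Omega)$. A dot denotes the derivative of a function of one variable.

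## 2. Differentiating along the distance

For $x\in\mathbb R^N$, let
$$
d(x)=\min_{h(a)=1}\Big(\max_{y\in\overline\Omega}a\cdot y-a\cdot x\Big).
$$
As a minimum of affine functions with bounded slopes, $d$ is concave and Lipschitz. Where $d$ is differentiable, $\nabla d=-a$ for any minimizing $a$. Hence $h(\nabla d)=1$ a.e.

Comparing support functions gives, for $t\ge0$,
$$
x+tK\subset\overline\Omega\iff t\le d(x).\tag{2}
$$
So $\Omega=\{d>0\}$, $d=0$ on $\partial\Omega$, and $\max d=R=1$.

**Lemma.** *There is a measurable field $X:\Omega\to K$ such that the derivative $f':=X\cdot\nabla f$, defined for Lipschitz functions $f$ on $\overline\Omega$, satisfies:*

* (a) $|f'|\le h(\nabla f)$ *a.e.;*
* (b) $d'=1$ *a.e.;*
* (c) $\int_\Omega f'\ge0$ *whenever $f\ge0$ in $\Omega$ and $f=0$ on $\partial\Omega$.*

For the Euclidean norm, $X=\nabla d$, and (c) says that the concave function $d$ is superharmonic.

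*Proof.* Let $h_j$ and $d_j$ be standard mollifications of $h$ and $d$. Then $h_j$ is convex, $d_j$ is concave, $h_j\to h$ uniformly, and $\nabla d_j\to\nabla d$ in $L^2(\Omega)$. Put $X_j=(\nabla h_j)(\nabla d_j)$.

Since $h_j(p+q)\le h_j(p)+h(q)$, we have $X_j\cdot q\le h(q)$ for all $q$, that is, $X_j\in K$. A subsequence of $X_j$ converges weakly in $L^2(\Omega)$ to a field $X$. It takes values in $K$, because $K$ is closed and convex. This gives (a).

The product of two positive semidefinite matrices has nonnegative trace, so
$$\operatorname{div}X_j=\operatorname{tr}\big(D^2h_j(\nabla d_j)\,D^2d_j\big)\le0 .$$
For $f$ as in (c), it follows that $\int_\Omega X_j\cdot\nabla f=-\int_\Omega f\operatorname{div}X_j\ge0$. The limit gives (c).

Finally, by convexity of $h_j$,
$$
\int_\Omega d'=\lim_j\int_\Omega X_j\cdot\nabla d_j\ \ge\ \lim_j\int_\Omega\big(h_j(\nabla d_j)-h_j(0)\big)=|\Omega| .
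$$
Since $d'\le1$ by (a), this gives (b). ∎

## 3. Proof of (A)

Let $u\in C_c^\infty(\Omega)$. The derivative $f\mapsto f'$ obeys the chain rule and $d'=1$, so we can compute as if $u$ were a function of the single variable $d\in(0,1]$.

Both functions $f$ below are nonnegative and vanish on $\partial\Omega$. They are Lipschitz because $d$ is bounded away from $0$ on the support of $u$.

**The eigenvalue.** Let $k=\pi/2$ and $f=ku^2\cot(kd)$. Then
$$f'=2kuu'\cot(kd)-k^2u^2-k^2u^2\cot^2(kd),$$
that is,
$$
(u')^2-k^2u^2=f'+\big(u'-ku\cot(kd)\big)^2.\tag{3}
$$
Integrating and using (a) and (c) gives $\int_\Omega h(\nabla u)^2\ge k^2\int_\Omega u^2$. Hence $\lambda\ge\pi^2/4$.

**The torsion.** Let
$$
f=\frac1d\Big(u-\frac{d^2}2\Big)^2+\frac{d(1-d^2)}3=\frac{u^2}{d}-ud-\frac{d^3}{12}+\frac d3 .
$$
Then
$$f'=2\Big(\frac ud-\frac d2\Big)u'-\frac{u^2}{d^2}-u-\frac{d^2}4+\frac13,$$
that is,
$$
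(u')^2-2u+\frac13=f'+\Big(u'-\frac ud+\frac d2\Big)^2.\tag{4}
$$
Integrating and using (a) and (c) gives
$$
\int_\Omega\big(2u-h(\nabla u)^2\big)\le\frac{|\Omega|}3-\int_\Omega f'\le\frac{|\Omega|}3.\tag{5}
$$
By (1), $T\le|\Omega|/3$. ∎

*Remark.* The second $f$ comes from classical Hamilton–Jacobi theory. As a function of the two numbers $u$ and $d$, it is the least value of $\int_0^d(\dot v^2-2v+\frac13)\,dt$ subject to $v(0)=0$ and $v(d)=u$.

If the summand $d(1-d^2)/3$ is omitted from $f$, then (4) holds with $d^2$ in place of $\frac13$. This proves, for every norm, the inequality $T\le\int_\Omega d^2$, whose Euclidean case is due to Makai [9] and Prinari–Zagati [11].

## 4. Proof of (B)

Let $\rho(x)=\inf\{t>0:x\in t\Omega\}$ be the gauge of $\Omega$. It is sublinear and at most $1$ on $K$, so $\rho(x+tz)\le\rho(x)+t$ for $z\in K$ and $t>0$. Hence
$$h(\nabla\rho)\le1\quad\text{a.e.}$$
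Polar coordinates give
$$
\int_\Omega F=\int_{\partial\Omega}\int_0^1F(ty)\,t^{N-1}\,dt\,d\mu(y),\tag{6}
$$
where $\mu$ is the image of the measure $\rho(\theta)^{-N}d\theta$ on the unit sphere under $\theta\mapsto\theta/\rho(\theta)$. Note that $\rho(ty)=t$ for $y\in\partial\Omega$.

We treat the two inequalities together.

* For $T$, let $G(s)=2s-\frac1{N(N+2)}$ and $\varphi(t)=\frac{1-t^2}{2N}$.
* For $\lambda$, let $G(s)=\lambda_1(B)s^2$, and let $\varphi(|x|)$ be a positive first Dirichlet eigenfunction of $B$.

The torsion function of $B$ is $(1-|x|^2)/(2N)$, and its mean is $\frac1{N(N+2)}$. So in both cases the classical variational principle on the Euclidean ball, applied to radial functions, reads
$$
\int_0^1\big(G(v)-\dot v^2\big)\,t^{N-1}dt\le0\quad\text{for Lipschitz $v$ with $v(1)=0$, with equality for }v=\varphi.\tag{7}
$$

Put
$$J(u)=\int_\Omega\big(G(u)-h(\nabla u)^2\big).$$
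By (1) and the definition of $\lambda$, the corresponding inequality in (B) holds if $J(u)\ge0$ for some $u\ne0$. It is strict exactly when $J(u)>0$ for some $u$.

The function $u=\varphi(\rho)$ satisfies $h(\nabla u)\le|\dot\varphi(\rho)|$. By (6) and (7), $J(u)\ge0$. This proves (B). ∎

## 5. Equality and sharpness

### 5.1. Equality in (B)

Suppose $\overline\Omega=K$. For $u\in C_c^\infty(\Omega)$ and $y\in\partial K$, the function $v(t)=u(ty)$ satisfies $v(1)=0$ and $|\dot v(t)|\le h(\nabla u(ty))$. By (6) and (7), $J(u)\le0$. So equality holds in (B).

Suppose instead that $\overline\Omega\ne K$, and let $n$ be the gauge of $K$. As for $\rho$, we have $h(\nabla n)\le1$ a.e. On $\partial\Omega$ we have $n\ge1$, with strict inequality on a nonempty relatively open set. Therefore $\int_{\partial\Omega}(n-1)\,d\mu>0$.

In both cases $\varphi$ is smooth on $[0,1]$, positive on $[0,1)$, and solves the radial equation
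$$2\frac{d}{dt}\big(t^{N-1}\dot\varphi\big)=-t^{N-1}\dot G(\varphi).$$
In particular $\dot\varphi<0$ on $(0,1)$. Multiplying the equation by $t\varphi$ and integrating by parts gives
$$
\int_0^1\big(2\dot\varphi^2-\varphi\,\dot G(\varphi)\big)\,t^{N}dt=-2\int_0^1\varphi\dot\varphi\,t^{N-1}dt=:c>0.\tag{8}
$$

For small $\varepsilon>0$, take $u=(1-\varepsilon n)\,\varphi(\rho)$. With $\varphi$ and $\dot\varphi$ evaluated at $\rho$, the triangle inequality gives $h(\nabla u)\le-(1-\varepsilon n)\dot\varphi+\varepsilon\varphi$. Hence, for a constant $C$,
$$
G(u)-h(\nabla u)^2\ \ge\ G(\varphi)-\dot\varphi^2+\varepsilon\Big[n\big(2\dot\varphi^2-\varphi\,\dot G(\varphi)\big)+2\varphi\dot\varphi\Big]-C\varepsilon^2 .
$$
Integrate, using (6), (7), (8) and $n(ty)=t\,n(y)$:
$$
J(u)\ge\varepsilon c\int_{\partial\Omega}(n-1)\,d\mu-C|\Omega|\varepsilon^2 .
$$
This is positive for small $\varepsilon$, so both inequalities in (B) are strict. ∎

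### 5.2. Strictness of the torsion bound in (A)

We bound the term $\int_\Omega f'$ in (5) from below, independently of $u$. Fix $s>1$ so close to $1$ that $|d(sx)-d(x)|\le\frac14$ on $\Omega$. Put
$$v=\min\{\max\{d,0\},\tfrac12\},\qquad w(x)=v(sx).$$
Both functions are nonnegative, Lipschitz and zero outside $\Omega$.

Where $0<d\le\frac34$, we have $7f\ge\frac73d(1-d^2)\ge d\ge v$. Where $d>\frac34$, we have $w=v=\frac12$. Thus $7f+w-v\ge0$ in $\Omega$, and (c) applies to this function.

By (a) and (b), $w'\le h(\nabla w)$ and $v'=h(\nabla v)=\mathbf 1_{\{d<1/2\}}$ a.e. in $\Omega$. A change of variables now gives
$$
7\int_\Omega f'\ \ge\ \int_\Omega h(\nabla v)-\int_\Omega h(\nabla w)=(1-s^{1-N})\,\big|\{0<d<\tfrac12\}\big|>0 .
$$
The right side does not depend on $u$, so (1) and (5) give $T<|\Omega|/3$. ∎

### 5.3. Boxes and slabs

Let $\Omega_\varepsilon=\prod_{i=1}^N(-a_i,a_i)$, where $a_1=\varepsilon\to0$ and the other $a_i$ are fixed. By (2),
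$$d(x)=\min_i\frac{a_i-|x_i|}{h(e_i)}\quad\text{on }\Omega_\varepsilon .$$
For small $\varepsilon$ we therefore have $R=\varepsilon/h(e_1)$, and $d/R=1-|x_1|/\varepsilon$ outside a set of measure $O(\varepsilon)|\Omega_\varepsilon|$. So for every continuous $F$, the mean of $F(d/R)$ over $\Omega_\varepsilon$ tends to $\int_0^1F$.

Take $u=\psi(d/R)$, for which $h(\nabla u)=|\dot\psi(d/R)|/R$. The choices $\psi(t)=t-t^2/2$ and $\psi(t)=\sin(\pi t/2)$ give, respectively,
$$
\liminf_{\varepsilon\to0}\frac{T}{R^2|\Omega_\varepsilon|}\ge\frac{\big(\int_0^1\psi\big)^2}{\int_0^1\dot\psi^2}=\frac13,
\qquad
\limsup_{\varepsilon\to0}R^2\lambda\le\frac{\int_0^1\dot\psi^2}{\int_0^1\psi^2}=\frac{\pi^2}4 .
$$
By (A), both quantities converge to these values.

Now let $\Omega$ be unbounded and convex, with $R$ defined as a supremum. Each $u\in C_c^\infty(\Omega)$ is supported in a bounded open convex subset, whose inradius is at most $R$. Hence $\lambda\ge\pi^2/(4R^2)$ still holds.

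After choosing coordinates and rescaling, any slab is $\{|x_1|<1\}$. It contains the boxes $\varepsilon^{-1}\Omega_\varepsilon$, which have the same inradius as the slab for small $\varepsilon$. Since $\lambda$ decreases as the domain grows, the slab has $R^2\lambda=\pi^2/4$. This completes the proof of the theorem. ∎

*Remark.* The hypothesis that $h$ is a norm, made at the outset of [1], cannot be dropped from the statement. Let $K$ be a triangle with centroid $0$, and let $\overline\Omega=-K$. Then $R=\frac12$ and $h(-\nabla\rho)\le1$. The test function $\varphi(\rho)$ gives $\lambda\le\lambda_1(B)<6<\pi^2/(4R^2)$.
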